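\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The implicit function theorem for sprays]{A direct proof of \\ the implicit function theorem for sprays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Kusakabe's implicit function theorem for sprays.
The required section is defined in each fiber as the shortest solution of an equation.
A single iteration shows that this solution exists, is holomorphic in the base point and depends continuously on the spray.
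No inverse or implicit function theorem, no tubular neighborhood and no form of Rouch\'e's theorem is used.
We also treat the relative and parametric version and, in the appendix, nonreduced base spaces.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the implicit function theorem for sprays, which is due to Kusakabe \cite{Kusakabe2020}.
Sprays were introduced into Oka theory by Gromov \cite{Gromov1989} (see also \cite{Forstneric2017}), and we begin by fixing the terminology.
Complex spaces are reduced except in the appendix.

\begin{definition}
Let $E$ be a holomorphic vector bundle over a complex space $X$, let $U\subset E$ be an open set containing the zero section, and let $Y$ be a complex manifold.
A holomorphic map $s:U\to Y$ is called a \emph{spray} over the map $f(x)=s(0_{x})$.
Its \emph{vertical derivative} is the holomorphic bundle map
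\begin{align*}
D:E\to f^{*}\T Y,\qquad D_{x}=\der(s|_{U\cap E_{x}})_{0_{x}}.
\end{align*}
The spray is \emph{dominating} if $D$ is surjective.
\end{definition}

We write $\cO(U,Y)$ for the set of holomorphic maps $U\to Y$, and $\Gamma(\Omega,U)$ for the set of holomorphic sections of $E|_{\Omega}$ with values in $U$.
Both carry the compact-open topology.

\begin{theorem}[{Kusakabe \cite[Theorem 1.2]{Kusakabe2020}}]
\label{theorem:implicit}
Suppose that $f:X\to Y$ is a holomorphic map from a Stein space to a complex manifold and that $s_{f}:U\to Y$ is a dominating spray over $f$.
For every open set $\Omega\Subset X$ there is a continuous map $\varphi:\cV\to\Gamma(\Omega,U)$, defined on an open neighborhood $\cV$ of $s_{f}$ in $\cO(U,Y)$, which satisfies
\begin{align*}
\varphi(s_{f})=0,\qquad s\circ\varphi(s)=f|_{\Omega}\quad(s\in\cV).
\end{align*}
\end{theorem}

Kusakabe used this theorem to derive the basic Oka property with interpolation from the one with approximation, and to show that blowing up an algebraically Oka manifold along a smooth algebraic center produces an Oka manifold.

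His proof has four steps.
First, the kernel of $D$ is split off by Cartan's Theorem B.
Second, $s_{f}$ is inverted on the complementary subbundle, which gives a tubular neighborhood of the graph of $f$.
Third, the solutions in each fiber are counted by Rouch\'e's theorem in several variables, which rests on the theory of multiplicities of holomorphic maps.
Fourth, the solution so found has to be recognized as holomorphic in $x$ and continuous in $s$; this verification is left to the reader.
Closely related statements occur earlier in the gluing of sprays by Forstneri\v{c} and Prezelj \cite[Lemma 5.4]{Forstneric2000} and by Drinovec Drnov\v{s}ek and Forstneri\v{c} \cite[\S4]{Drinovec2007}.
They also start from the splitting, and the latter authors then appeal to the implicit function theorem with the perturbed spray as a parameter.

In Section \ref{section:proof} we keep the first step, in the form of a right inverse $R$ of $D$, and replace the other three by the iteration
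\begin{align*}
v_{0}=0,\qquad v_{k+1}=v_{k}+f(x)-s(R_{x}v_{k}),
\end{align*}
written in an arbitrary chart of $Y$.
Two observations make this sufficient.
A chart of $Y$ also trivializes $f^{*}\T Y$, and in this trivialization $s_{f}(R_{x}v)=f(x)+v+O(|v|^{2})$, so that $s_{f}$ need not be inverted.
Moreover, although the iterates depend on the chart, their limit is the shortest solution of $s(R_{x}v)=f(x)$, so that there is nothing to patch.
Holomorphy and continuity pass from the iterates to the limit.

The tools themselves are classical, and only this arrangement of them is claimed here.
Successive approximation of implicit functions goes back to Goursat \cite{Goursat1903}, and Lemma \ref{lemma:fixed} below is an easy special case of the Earle--Hamilton theorem \cite{Earle1970}.
Cauchy estimates and a contraction are also used to glue sprays in \cite[\S2.2]{An2026}, following \cite{OpenAI2026}; there one of the sprays is inverted beforehand.

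It is remarked in \cite[\S2]{Kusakabe2020} that Theorem \ref{theorem:implicit} has a relative and a parametric version.
Section \ref{section:parametric} shows that the present argument covers these as well.

\section{Proof of Theorem \ref{theorem:implicit}}
\label{section:proof}

We quote two textbook facts on complex spaces.
By Cartan's Theorem B, an epimorphism of coherent analytic sheaves on a Stein space is surjective on global sections \cite{Grauert1979}.
By the Weierstrass convergence theorem, a uniform limit of holomorphic functions on a reduced complex space is holomorphic \cite[Chapter V]{Gunning1965}.
(The appendix shows that its classical case, for open sets in $\C^{m}$, is enough.)

In the following lemma, $B_{r}$ is the closed ball of radius $r>0$ about the origin in a finite-dimensional complex normed space.

\begin{lemma}
\label{lemma:fixed}
If $T$ is holomorphic near $B_{3r}$ and $T(B_{3r})\subset B_{r}$, then $T$ has exactly one fixed point $v$ in $B_{3r}$, and $|v-T^{k}(0)|\leq 2^{-k}r$ for all $k\geq0$.
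\end{lemma}

\begin{proof}
For $u\in B_{r}$ and a unit vector $e$, Cauchy's inequality for $t\mapsto T(u+te)$ on the disc $|t|\leq 2r$ gives $|\der T_{u}(e)|\leq 1/2$.
Hence $T$ is a contraction of $B_{r}$ with constant $1/2$.
Since $B_{r}$ contains every fixed point in $B_{3r}$, the contraction principle gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:implicit}]
Put $F=f^{*}\T Y$ and let $D:E\to F$ be the vertical derivative of $s_{f}$.
Theorem B, applied to $\Hom(F,E)\to\Hom(F,F)$, gives a holomorphic bundle map $R:F\to E$ with $DR=\id$.
Fix a continuous Hermitian metric on $F$.
For $s\in\cO(U,Y)$ and $x\in X$, let $v(s,x)$ denote the shortest solution of
\begin{align}
\label{equation:main}
s(R_{x}v)=f(x),\qquad v\in F_{x}\cap R^{-1}(U),
\end{align}
whenever there is a unique shortest one.
In particular, $v(s_{f},x)=0$.

Given $a\in X$, choose a chart of $Y$ around $f(a)$, identified with an open set $V\subset\C^{n}$, and a compact neighborhood $K_{a}\subset f^{-1}(V)$ of $a$.
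The chart identifies $F_{x}$ with $\C^{n}$ for $x\in K_{a}$; lengths are still measured in the metric of $F_{x}$.
Wherever $R_{x}v\in s^{-1}(V)$, equation \eqref{equation:main} says that $v$ is a fixed point of
\begin{align*}
T_{s,x}(v)=v+f(x)-s(R_{x}v).
\end{align*}
Since $DR=\id$, the map $T_{s_{f},x}$ and its derivative vanish at $0$.
By the Schwarz lemma, $T_{s_{f},x}(v)=O(|v|^{2})$ uniformly for $x\in K_{a}$.
We can therefore fix $r>0$ such that $s=s_{f}$ has the following property:
\begin{align}
\label{equation:small}
T_{s,x}(v)\text{ is defined and }|T_{s,x}(v)|<r\quad\text{for all }x\in K_{a},\ |v|\leq 3r.
\end{align}
As $(x,v)$ ranges over a compact set, the maps $s$ with this property form an open set $\cV_{a}\subset\cO(U,Y)$.

For $(s,x)\in\cV_{a}\times K_{a}$, Lemma \ref{lemma:fixed} shows that \eqref{equation:main} has exactly one solution of length at most $3r$.
Thus $v(s,x)$ exists, and
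\begin{align*}
v(s,x)=\lim_{k\to\infty}T_{s,x}^{k}(0)\quad\text{uniformly on }\cV_{a}\times K_{a}.
\end{align*}
Each iterate is holomorphic in $x\in K_{a}^{\circ}$, and it is continuous in $(s,x)$ because the evaluation map $\cO(U,Y)\times U\to Y$ is continuous.
The limit $v(s,x)$ inherits both properties.

Cover $\overline\Omega$ by finitely many of the interiors $K_{a}^{\circ}$, let $\cV$ be the intersection of the corresponding sets $\cV_{a}$, and put $\varphi(s)(x)=R_{x}v(s,x)$.
Then $\varphi(s)\in\Gamma(\Omega,U)$, $\varphi(s_{f})=0$ and $s\circ\varphi(s)=f|_{\Omega}$.
Joint continuity in $(s,x)$ implies that $\varphi$ is continuous for the compact-open topology.
\end{proof}

\begin{remark}
(1) The linear step cannot be avoided in substance, since the theorem itself produces right inverses.
Given a surjective holomorphic bundle map $E\to X\times\C^{n}$, regard it as a spray $s_{f}:E\to\C^{n}$ over $f=0$, and let $e_{1},\ldots,e_{n}$ be the standard basis.
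For small $\varepsilon>0$, the sections $\varepsilon^{-1}\varphi(s_{f}-\varepsilon e_{j})$ are the columns of a right inverse over $\Omega$.
\\
(2) Suppose that a finite group acts holomorphically on $X$, $Y$ and the vector bundle $E$, that $U$ and $\Omega$ are invariant, and that $s_{f}$ is equivariant.
Replace $R$ and the metric by their averages.
If $s\in\cV$ is equivariant, then the group carries shortest solutions of \eqref{equation:main} to shortest solutions, so $\varphi(s)$ is equivariant.
\end{remark}

\section{The relative and parametric version}
\label{section:parametric}

Let $Z\to X$ be a holomorphic submersion, that is, a map which is locally isomorphic over $X$ to a projection $X'\times V\to X'$ with $X'\subset X$ and $V\subset\C^{n}$ open.
Let $\cO_{X}(U,Z)\subset\cO(U,Z)$ be the subspace of maps commuting with the projections to $X$.
Such a map is \emph{dominating} if $U\cap E_{x}\to Z_{x}$ is a submersion at $0_{x}$ for every $x\in X$.

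\begin{theorem}
Let $X$ be Stein, $\Omega\Subset X$ open and $P$ a compact Hausdorff space.
Let $p\mapsto\sigma_{p}$ be a continuous map $P\to\cO_{X}(U,Z)$ with dominating values, and put $f_{p}(x)=\sigma_{p}(0_{x})$.
Then its graph has an open neighborhood $\cW\subset P\times\cO_{X}(U,Z)$ with a continuous map $\varphi:\cW\to\Gamma(\Omega,U)$ such that $\varphi(p,\sigma_{p})=0$ and $s\circ\varphi(p,s)=f_{p}|_{\Omega}$ for all $(p,s)\in\cW$.
\end{theorem}

\begin{proof}
The spaces $F_{p,x}=\T_{f_{p}(x)}Z_{x}$ form a vector bundle over $P\times X$, and the vertical derivatives $D_{p}:E\to F_{p}$ are continuous in $(p,x)$ by Cauchy's formula.
For each $q\in P$, Theorem B gives a holomorphic right inverse $S_{q}$ of $D_{q}$.
For $p$ near $q$, the map $D_{p}S_{q}:F_{q}\to F_{p}$ is invertible over $\overline\Omega$, and $S_{q}(D_{p}S_{q})^{-1}$ is a right inverse of $D_{p}$ there.
A partition of unity on $P$ combines these into right inverses $R_{p,x}$ which are continuous on $P\times\overline\Omega$ and holomorphic in $x\in\Omega$.
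Fix a Hermitian metric on $F$ over $P\times\overline\Omega$.

Cover $P\times\overline\Omega$ by the relative interiors of finitely many compact sets $Q\times K$, each of which is mapped into one product chart $X'\times V$ by $(p,x)\mapsto f_{p}(x)$.
In the coordinates of $V$, put $T_{p,s,x}(v)=v+f_{p}(x)-s(R_{p,x}v)$.
As before, there is $r>0$ such that the analogue of \eqref{equation:small} holds over $K$ for every pair $(p,\sigma_{p})$ with $p\in Q$.
The pairs $(p,s)$ with $p\in Q$ for which it fails form a closed set.
Let $\cW$ be the complement of the union of these finitely many closed sets.
By Lemma \ref{lemma:fixed}, the shortest solution $v(p,s,x)$ of $s(R_{p,x}v)=f_{p}(x)$ exists on $\cW\times\Omega$ and is locally the uniform limit of $T_{p,s,x}^{k}(0)$.
Hence it is continuous, and holomorphic in $x$, and we set $\varphi(p,s)(x)=R_{p,x}v(p,s,x)$.
\end{proof}

\appendix

\section{Singular and nonreduced base spaces}

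We check that the proof of Theorem \ref{theorem:implicit} needs the Weierstrass theorem only in $\C^{m}$, and that $X$ may be nonreduced.
In the latter case the compact-open topologies refer to the underlying continuous maps.
The construction of $R$ and of the continuous map $v(s,x)$ is unchanged, so only holomorphy is at issue.

Fix $s\in\cV_{a}$ and $b\in K_{a}^{\circ}$, and give $\C^{n}$ the norm of $F_{b}$.
Realize a neighborhood $X'$ of $b$ as a closed complex subspace of an open ball $N\subset\C^{m}$ centered at $b$.
If $N$ is small, then $(x,v)\mapsto T_{s,x}(v)$ is holomorphic on $X'\times B$ for some open ball $B\supset B_{3r}$.
By Theorem B it extends to a holomorphic map $\widetilde T:N\times B\to\C^{n}$, and after shrinking $N$ we have $|\widetilde T|<r$ on $N\times B_{3r}$.
By Lemma \ref{lemma:fixed}, the fixed point of $\widetilde T(z,\cdot)$ is a uniform limit of holomorphic maps of $z\in N$, and so it is holomorphic.
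Its restriction to $X'$ is a holomorphic solution of \eqref{equation:main}.
Near $b$ this solution has length less than $3r$, so its values are $v(s,x)$.

If $X$ is nonreduced, it remains to see that these local solutions agree as morphisms.
Let $u,u'\in\cO_{X,b}^{n}$ be two solutions with value $v(s,b)$ at $b$.
Subtracting the two fixed point equations gives $u-u'=M(u-u')$, where $M$ is a matrix over $\cO_{X,b}$ whose value at $b$ is the derivative of $T_{s,b}$ at $v(s,b)$.
This derivative has norm at most $1/2$, so $\id-M$ is invertible and $u=u'$.
The local solutions therefore define a holomorphic section over $\Omega$, which is the zero section when $s=s_{f}$.

\end{document}
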